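\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[nocompress]{cite}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bv}{\mathbf v}
\newcommand{\aver}[1]{\langle {#1} \rangle}

\title{A short proof of the noncommutative AM-GM inequality\\ for many matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhong~\cite{zhong} showed that the noncommutative AM-GM inequality for products of $m$ out of $n$ matrices is true when $n\ge 2\lceil m/2\rceil^2$. We give a short, self-contained proof, which needs only the weaker condition $n\sin^2\frac{\pi}{2m}\ge 1$. The idea is to replace the coordinates of the Boolean cube by explicit operators made of $2\times 2$ blocks. These operators are contractions at the Chebyshev nodes, so no sum-of-squares decomposition or quadrature estimate is required.
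\end{abstract}

\section{Introduction}
Let $\bA_1,\dots,\bA_n\in\bbR^{N\times N}$ be positive semidefinite (PSD) with $\sum_{i=1}^n\bA_i\preceq n\bI$. For $1\le m\le n$, write $(n)_m=n!/(n-m)!$ and
\begin{equation*}
    \bW_{m,n}:=\frac{1}{(n)_m}\sum_{\substack{1\le j_1,\dots,j_m\le n\\ j_1,\dots,j_m\ \text{distinct}}}\bA_{j_1}\cdots\bA_{j_m}.
\end{equation*}
The noncommutative arithmetic-geometric mean (AM-GM) inequality is the statement
\begin{equation}\label{eq: amgm}
    -\bI\preceq\bW_{m,n}\preceq\bI.
\end{equation}
Recht and R\'e~\cite{recht} proposed it in 2012 to explain why stochastic gradient methods benefit from sampling without replacement. It is true for $m\le3$~\cite{recht,zhang,lai}, but Lai and Lim~\cite{lai} found that it fails at $m=n=5$, and De Sa~\cite{desa} gave explicit families of counterexamples. Later work has followed two directions. One restricts the matrices to a neighborhood of the identity~\cite{yun,peng}. The other keeps the matrices arbitrary and takes $n$ large. In this direction, Zhong~\cite{zhong} recently proved~\eqref{eq: amgm} for $n\ge2\lceil m/2\rceil^2$, and deduced from De Sa's examples that the order $m^2$ cannot be lowered. The purpose of this note is to give a simpler proof of Zhong's theorem.

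\subsection{Motivation}\label{sec: mot}
Let $T_m$ be the Chebyshev polynomial, with leading coefficient $2^{m-1}$. Two sets of nodes appear throughout:
\begin{equation*}
    \tau_l:=1-\frac{2l}{n},\qquad t_l:=\cos\frac{l\pi}{m},\qquad l=0,1,2,\dots
\end{equation*}
The starting point of~\cite{zhong} is to average $T_m(\bI-\frac2n\sum_iz_i\bA_i)$ over all $z\in\{0,1\}^n$ with exactly $s$ ones. The result is a matrix polynomial in $t=1-2s/n$ with leading coefficient $2^{m-1}\bW_{m,n}$. Its norm is at most one at the equispaced nodes $\tau_l$, whereas~\eqref{eq: amgm} would follow from the same bound at the Chebyshev nodes $t_l$. Most of~\cite{zhong} deals with this mismatch. It uses sums of squares, a harmonic expansion related to Grigoriev's positivity lemma~\cite{grigoriev}, and a chain of estimates for two quadrature rules.

We remove the mismatch by changing the polynomial. In a suitable basis, multiplication by the sign $1-2z_i$ is built from the blocks
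\begin{equation*}
    \frac{1}{\tau_l}\begin{pmatrix} t&\sqrt{\tau_l^2-t^2}\\ \sqrt{\tau_l^2-t^2}&-t\end{pmatrix},
\end{equation*}
where the $l$-th block links harmonic polynomials of degrees $l$ and $l+1$. At $t=\pm\tau_r$ the $r$-th link is broken, which cuts off the blocks with imaginary entries. Now replace $\tau_l$ by $t_l$ \textit{under the square roots only}. The links then break at the Chebyshev nodes, and the eigenvalues become $\pm t_l/\tau_l$. The leading coefficient is unaffected, because it depends only on the term $-t^2$ under the roots. It remains to check that $t_l\le\tau_l$.

This description is only a guide, and the proof below does not rely on it.

\subsection{Main results}
\begin{theorem}\label{thm: main}
    Let $1\le m\le n$. If $n\sin^2\frac{\pi}{2m}\ge1$, then
    \begin{equation*}
        -\left(1-\frac1m\right)\bI\preceq\bW_{m,n}\preceq\bI.
    \end{equation*}
\end{theorem}

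\begin{corollary}[Zhong~\cite{zhong}]\label{cor: zhong}
    Both inequalities in~\eqref{eq: amgm} are true whenever $n\ge2\lceil m/2\rceil^2$.
\end{corollary}
\begin{proof}
    For $m=1$ the hypothesis of Theorem~\ref{thm: main} is automatic. For $m\ge2$, concavity gives $\sin\frac{\pi}{2m}\ge\frac2m\sin\frac\pi4=\frac{\sqrt2}{m}$, so $n\ge m^2/2$ suffices.
\end{proof}

Theorem~\ref{thm: main} also contains the other main result of~\cite{zhong}, namely $\bW_{m,n}\succeq-(1-\frac1{2m})\bI$ for $n\ge4m^2$. Its threshold is $4m^2/\pi^2+O(1)$, so it reaches the constant $4/\pi^2$ conjectured there.

Several ingredients are borrowed. The use of $T_m$, and the recovery of $\bW_{m,n}$ from values at the Chebyshev nodes, are due to Zhong. Lemma~\ref{lem: pair} is the classical branching rule for harmonic multilinear polynomials; see Srinivasan~\cite{srinivasan} and Filmus~\cite{filmus}. The expansion of moments over walks in Lemma~\ref{lem: mom} is standard~\cite{flajolet}, and substituting noncommuting contractions for Boolean variables is familiar from quantum query complexity~\cite{abp}. The new step is the change of nodes inside the blocks. Everything we use is proved below.

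Section~\ref{sec: op} constructs the operators, Section~\ref{sec: proof} proves Theorem~\ref{thm: main}, and Section~\ref{sec: con} comments on the threshold.

\subsection{AI disclosure}
The proof was found, and this note was written, by an AI model (Claude), starting from~\cite{zhong}.

\section{Construction of the operators}\label{sec: op}
Let $V=\bbR[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, and let $V_l$ be its homogeneous part of degree $l$. Give $V$ the inner product in which the monomials $x_S=\prod_{i\in S}x_i$ are orthonormal. Let $\partial_i$ be the adjoint of multiplication by $x_i$. Thus $\partial_ix_S=x_{S\setminus\{i\}}$ if $i\in S$, and $\partial_ix_S=0$ otherwise. Put
\begin{equation*}
    \bar x:=\frac1n\sum_{i=1}^nx_i,\qquad\Delta:=\sum_{i=1}^n\partial_i,
\end{equation*}
so that $\Delta$ is the adjoint of multiplication by $n\bar x$. The operator $\partial_i$ commutes with $x_j$ for $j\ne i$. The commutator $\partial_ix_i-x_i\partial_i$ multiplies $x_S$ by $1$ if $i\notin S$, and by $-1$ if $i\in S$. Summing over $i$ gives
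\begin{equation}\label{eq: comm}
    \Delta\bar x-\bar x\Delta=\tau_l\qquad\text{on }V_l.
\end{equation}

\subsection{Harmonic pairs}
Let $H_l:=V_l\cap\ker\Delta$ be the harmonic polynomials of degree $l$, and write $H=\bigoplus_lH_l$ and $H_{\le r}=\bigoplus_{l\le r}H_l$. Fix an index $i$, and define
\begin{equation}\label{eq: tilde}
    K_l:=H_l\cap\ker\partial_i,\qquad\tilde h:=(\bar x-\tau_lx_i)h\quad\text{for }h\in K_l.
\end{equation}
Both $K_l$ and the map $h\mapsto\tilde h$ depend on $i$. We denote the image of this map by $\widetilde K_l$. Note that $H_0=K_0$ consists of the constants.

\begin{lemma}\label{lem: pair}
    If $K_l\ne0$, then $2l<n$. For every $l\ge 0$ there is an orthogonal decomposition $H_{l+1}=K_{l+1}\oplus\widetilde K_l$, and
    \begin{equation}\label{eq: norm}
        \|\tilde h\|^2=\tau_l\left(\tau_l-\frac1n\right)\|h\|^2,\qquad h\in K_l.
    \end{equation}
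\end{lemma}
\begin{proof}
    For $h\in K_l$, the commutation rules give
    \begin{equation*}
        \Delta(\bar xh)=\tau_lh,\qquad\Delta(x_ih)=\partial_i(x_ih)=h,\qquad\partial_i(\bar xh)=\frac hn.
    \end{equation*}
    If $h\ne0$, then $\bar xh\ne0$ by the last identity, so $\tau_l\|h\|^2=n\|\bar xh\|^2>0$ by the first. Hence $2l<n$. The same identities show that $\tilde h\in H_{l+1}$ and $\partial_i\tilde h=-(\tau_l-\frac1n)h$. Taking adjoints,
    \begin{equation*}
        \aver{\tilde h,f}=-\tau_l\aver{h,\partial_if},\qquad f\in H_{l+1}.
    \end{equation*}
    The choice $f=\tilde h$ gives~\eqref{eq: norm}. Finally, $\partial_if\in K_l$ for every $f\in H_{l+1}$, because $\partial_i$ commutes with $\Delta$ and $\partial_i^2=0$. So $f\perp\widetilde K_l$ if and only if $\partial_if=0$, that is, $f\in K_{l+1}$.
\end{proof}

Therefore, for each $i$,
\begin{equation*}
    H=\bigoplus_{2l<n}\bigl(K_l\oplus\widetilde K_l\bigr).
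\end{equation*}
The factor in~\eqref{eq: norm} does not depend on $i$. It is positive if $2l+2\le n$, and zero if $2l+1=n$. We may thus rescale the inner product on $H_1,H_2,\dots$ in turn, so that $h\mapsto\tilde h$ is an isometry for all $i$ and all $l$ with $2l+2\le n$. From now on $H$ carries this rescaled inner product. The decompositions above remain orthogonal, and the constant polynomial $1$ remains a unit vector.

\subsection{Block operators}
Given a real number $t$ and real sequences $(a_l)$, $(b_l)$, define an operator $Y_i$ on $H$ by
\begin{equation}\label{eq: Y}
    Y_ih=\frac{th+a_l\tilde h}{\tau_l},\qquad Y_i\tilde h=\frac{b_lh-t\tilde h}{\tau_l},\qquad h\in K_l,\quad2l<n.
\end{equation}
If $2l+1=n$, then $\tilde h=0$ and the second formula is omitted. We call the parameters \textit{admissible} if
\begin{equation*}
    a_lb_l=t_l^2-t^2\qquad\text{for all }l.
\end{equation*}

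\begin{lemma}\label{lem: con}
    Suppose $n\sin^2\frac\pi{2m}\ge1$, and let $t=\pm t_r$ for an integer $0\le r\le m/2$. There are admissible parameters for which every $Y_i$ preserves $H_{\le r}$ and is symmetric of norm at most one on it.
\end{lemma}
\begin{proof}
    The function $l\mapsto1-\cos(l\pi/m)$ is convex on $[0,m/2]$ and vanishes at $0$. So for every integer $0\le l\le m/2$ we have $1-t_l\ge l(1-t_1)=2l\sin^2\frac\pi{2m}\ge\frac{2l}n$, and hence
    \begin{equation}\label{eq: nodes}
        0\le t_l\le\tau_l.
    \end{equation}
    Take $a_l=b_l=(t_l^2-t_r^2)^{1/2}$ for $l\le r$, and any admissible values for $l>r$. By Lemma~\ref{lem: pair}, $H_{\le r}$ is the orthogonal sum of $K_r$ and the spaces $K_l\oplus\widetilde K_l$ with $l<r$. Since $a_r=0$, the operator $Y_i$ acts on $K_r$, if this space is nonzero, as the scalar $\pm t_r/\tau_r$. For $l<r$ we have $2l+2\le m\le n$, so an orthonormal basis of $K_l$ splits $K_l\oplus\widetilde K_l$ into orthogonal planes with orthonormal bases $(h,\tilde h)$. On each plane,
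    \begin{equation*}
        Y_i=\frac1{\tau_l}\begin{pmatrix}t&a_l\\a_l&-t\end{pmatrix},
    \end{equation*}
    with eigenvalues $\pm t_l/\tau_l$. Now apply~\eqref{eq: nodes}.
\end{proof}

\subsection{Moments}
The next lemma shows that the top-degree part of the moments selects the distinct indices.

\begin{lemma}\label{lem: mom}
    For each word $w=(j_1,\dots,j_k)$ in the letters $1,\dots,n$, there is a polynomial $p_w$ of degree at most $k$ such that
    \begin{equation*}
        \aver{1,Y_{j_1}\cdots Y_{j_k}1}=p_w(t)
    \end{equation*}
    for all admissible parameters. If $k=m$, the coefficient of $t^m$ in $p_w$ is $n^m/(n)_m$ when $j_1,\dots,j_m$ are distinct, and zero otherwise.
\end{lemma}
\begin{proof}
    First let the parameters be arbitrary. By~\eqref{eq: Y}, each $Y_i$ is a sum of fixed operators of three kinds, multiplied by the parameters: one that preserves degree, with factor $t$; one from $H_l$ to $H_{l+1}$, with factor $a_l$; and one from $H_{l+1}$ to $H_l$, with factor $b_l$. Expand the product. A nonzero term follows a walk from degree $0$ back to degree $0$, so it uses $a_l$ and $b_l$ equally often. The moment is therefore a fixed linear combination of the monomials
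    \begin{equation*}
        t^{e}\prod_l(a_lb_l)^{e_l},\qquad e+2\sum_le_l=k.
    \end{equation*}
    Substituting $a_lb_l=t_l^2-t^2$ gives $p_w$. Its coefficient of $t^k$ is the value of the same combination at $t=1$ and $a_lb_l=-1$.

    To compute this value, let $Z_i$ be the operator~\eqref{eq: Y} with $t=1$, $a_l=-1$, $b_l=1$. It sends both $h$ and $\tilde h$ to $(h-\tilde h)/\tau_l$. Define $J_k:H_{\le k}\to V_k$ by $J_kf=\bar x^{k-l}f$ for $f\in H_l$. We claim that
    \begin{equation}\label{eq: inter}
        J_{k+1}Z_if=x_iJ_kf,\qquad f\in H_{\le k}.
    \end{equation}
    It suffices to check $f=h$ and $f=\tilde h$, with $h\in K_l$. In both cases, by~\eqref{eq: tilde}, the left side is
    \begin{equation*}
        \bar x^{k-l}\,\frac{\bar xh-\tilde h}{\tau_l}=\bar x^{k-l}x_ih.
    \end{equation*}
    The right side is the same: this is immediate for $f=h$, and follows from $x_i\tilde h=x_i\bar xh$ for $f=\tilde h$.

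    Write $Z_{j_1}\cdots Z_{j_m}1=\sum_{l=0}^mf_l$ with $f_l\in H_l$. The coefficient we want is the constant $f_0$. Applying~\eqref{eq: inter} $m$ times gives
    \begin{equation}\label{eq: hom}
        x_{j_1}\cdots x_{j_m}=\sum_{l=0}^m\bar x^{m-l}f_l.
    \end{equation}
    Let $\sigma(g)$ be the sum of the coefficients of $g\in V$. For $g\in V_l$, we have $\sigma(\Delta g)=l\sigma(g)$ and $\sigma(\bar xg)=(1-\frac ln)\sigma(g)$. The first rule gives $\sigma(f_l)=0$ for $l\ge1$. By the second, $\sigma$ sends the right side of~\eqref{eq: hom} to $f_0\,(n)_m/n^m$. It sends the left side to $1$ if the indices are distinct, and to $0$ otherwise.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}
Put $\bE_i=\bA_i/n$ for $1\le i\le n$ and $\bE_0=\bI-\sum_{i=1}^n\bE_i$. These $n+1$ matrices are PSD and sum to $\bI$. Let $Y_0$ be the identity on $H$. For admissible parameters, define
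\begin{equation*}
    \bX:=\sum_{i=0}^nY_i\otimes\bE_i\quad\text{on }H\otimes\bbR^N,\qquad\bP(t):=\iota^\top T_m(\bX)\,\iota,
\end{equation*}
where $\iota:\bbR^N\to H\otimes\bbR^N$ is the isometry $\bv\mapsto1\otimes\bv$.

\subsection{Leading coefficient}
For each $k\ge0$,
\begin{equation*}
    \iota^\top\bX^k\iota=\sum_{0\le j_1,\dots,j_k\le n}\aver{1,Y_{j_1}\cdots Y_{j_k}1}\,\bE_{j_1}\cdots\bE_{j_k}.
\end{equation*}
By Lemma~\ref{lem: mom}, each moment is a polynomial in $t$ whose degree is at most the number of nonzero indices. So $\bP(t)$ depends on $t$ alone, and it is a matrix polynomial of degree at most $m$. Only the words of length $m$ without zeros contribute to its coefficient of $t^m$, which equals
\begin{equation}\label{eq: lead}
    2^{m-1}\frac{n^m}{(n)_m}\sum_{\substack{1\le j_1,\dots,j_m\le n\\ j_1,\dots,j_m\ \text{distinct}}}\bE_{j_1}\cdots\bE_{j_m}=2^{m-1}\bW_{m,n}.
\end{equation}

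\subsection{Values at the nodes}
Every node $t_j$ equals $\pm t_r$ for some integer $0\le r\le m/2$. Choose the parameters from Lemma~\ref{lem: con}. The space $H_{\le r}\otimes\bbR^N$ contains the range of $\iota$ and is preserved by $\bX$. On this space $\bX$ is symmetric, and
\begin{equation*}
    \bI\pm\bX=\sum_{i=0}^n(Y_0\pm Y_i)\otimes\bE_i\succeq0.
\end{equation*}
Since $|T_m|\le1$ on $[-1,1]$, it follows that
\begin{equation}\label{eq: val}
    -\bI\preceq\bP(t_j)\preceq\bI\qquad\text{for all }j.
\end{equation}
At $t_0=1$ we have $r=0$, and every $Y_i$ fixes the constants. Thus $\bP(t_0)=T_m(\bI)=\bI$.

\subsection{Averaging}
The function $\bP(\cos\theta)$ is a trigonometric polynomial of degree at most $m$. By~\eqref{eq: lead}, its coefficients of $e^{\mathrm{i}m\theta}$ and $e^{-\mathrm{i}m\theta}$ are both $\frac12\bW_{m,n}$. For $|k|\le m$, the average of $(-1)^je^{\mathrm{i}kj\pi/m}$ over $0\le j<2m$ is $1$ if $k=\pm m$, and $0$ otherwise. Therefore
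\begin{equation*}
    \bW_{m,n}=\frac1{2m}\sum_{j=0}^{2m-1}(-1)^j\,\bP(t_j).
\end{equation*}
The term $j=0$ of the sum is $\bI$, and by~\eqref{eq: val} each of the other $2m-1$ terms lies between $-\bI$ and $\bI$. Hence $-(1-\frac1m)\bI\preceq\bW_{m,n}\preceq\bI$. \qed

\section{Concluding remarks}\label{sec: con}
The hypothesis of Theorem~\ref{thm: main} is used only in~\eqref{eq: nodes}. It says that $t_1\le\tau_1$, so the first gap between Chebyshev nodes is at least one step of the equispaced grid. This is the condition that Zhong~\cite{zhong} identified heuristically from interpolation theory. We have shown that it is sufficient, but not that it is necessary. Together with the examples in~\cite{desa,zhong}, it places the best asymptotic constant $C$ in the condition $n\ge Cm^2$ between $2/\pi^2$ and $4/\pi^2$. We do not determine its exact value.

\begin{thebibliography}{99}

\bibitem{abp}
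{\sc S.~Arunachalam, J.~Bri\"et, and C.~Palazuelos}, {\em Quantum query algorithms are completely bounded forms}, SIAM J. Comput., 48 (2019), pp.~903--925.

\bibitem{desa}
{\sc C.~De Sa}, {\em Random reshuffling is not always better}, in Advances in Neural Information Processing Systems, vol.~33, 2020.

\bibitem{filmus}
{\sc Y.~Filmus}, {\em An orthogonal basis for functions over a slice of the Boolean hypercube}, Electron. J. Combin., 23 (2016), P1.23.

\bibitem{flajolet}
{\sc P.~Flajolet}, {\em Combinatorial aspects of continued fractions}, Discrete Math., 32 (1980), pp.~125--161.

\bibitem{grigoriev}
{\sc D.~Grigoriev}, {\em Complexity of Positivstellensatz proofs for the knapsack}, Comput. Complexity, 10 (2001), pp.~139--154.

\bibitem{lai}
{\sc Z.~Lai and L.-H.~Lim}, {\em Recht--R\'e noncommutative arithmetic-geometric mean conjecture is false}, in International Conference on Machine Learning, PMLR 119, 2020, pp.~5608--5617.

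\bibitem{peng}
{\sc B.~Peng}, {\em A resolution of the SS--RS--GD inequalities}, arXiv:2607.22620, 2026.

\bibitem{recht}
{\sc B.~Recht and C.~R\'e}, {\em Toward a noncommutative arithmetic-geometric mean inequality: conjectures, case-studies, and consequences}, in Conference on Learning Theory, PMLR 23, 2012, pp.~11.1--11.24.

\bibitem{srinivasan}
{\sc M.~K.~Srinivasan}, {\em Symmetric chains, Gelfand--Tsetlin chains, and the Terwilliger algebra of the binary Hamming scheme}, J. Algebraic Combin., 34 (2011), pp.~301--322.

\bibitem{yun}
{\sc C.~Yun, S.~Sra, and A.~Jadbabaie}, {\em Open problem: Can single-shuffle SGD be better than reshuffling SGD and GD?}, in Conference on Learning Theory, PMLR 134, 2021.

\bibitem{zhang}
{\sc T.~Zhang}, {\em A note on the matrix arithmetic-geometric mean inequality}, Electron. J. Linear Algebra, 34 (2018), pp.~283--287.

\bibitem{zhong}
{\sc Y.~Zhong}, {\em When the noncommutative AM-GM inequality holds}, arXiv:2610.04874, 2026.

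\end{thebibliography}
\end{document}
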